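\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\tf}{\tilde f}

\begin{document}

\title{Optimal stability in distribution for the spectral gap under a curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fathi, Gentil and Serres proved that on an RCD$(N-1,N)$ space, the law of an eigenfunction with eigenvalue $N+\varepsilon$ lies within $C(N)\varepsilon$ of a Beta law in $L^1$-Wasserstein distance. We extend this to essentially non-branching CD$(N-1,N)$ spaces, and show that the best constant is $N^{-3/2}\big((2\pi)^{-1/2}\log N+O(1)\big)$. The same proof gives the optimal rate, with its leading constant, in infinite dimension, where it is $\varepsilon\log\log(1/\varepsilon)$, and in negative dimension, where it is $\varepsilon\log(1/\varepsilon)$. On RCD spaces we also find the optimal rate in total variation for every $N\in(1,\infty]$. The proofs use rearrangement and an iterated form of Stein's method.
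\end{abstract}

\section{Introduction}

We want to know how far the law of an eigenfunction can be from its model when the spectral gap bound given by a curvature-dimension condition is nearly attained. Under the condition CD$(N-1,N)$ this is the Lichnerowicz bound $\lambda_1\geq N$. Among RCD spaces, equality characterizes spherical suspensions \cite{Ket15}. A normalized first eigenfunction is then distributed according to the symmetrized Beta law $\mu_N^+$, whose density is proportional to $(1-x^2)^{N/2-1}$ on $[-1,1]$.

Several quantitative versions of this fact are known. Cavalletti, Mondino and Semola \cite{CMS19} showed that on essentially non-branching CD spaces an almost optimal function is close to the cosine of a distance function, with an exponent that deteriorates with $N$. Bertrand and Fathi \cite{BF21} proved that on an RCD$(1,\infty)$ space, the law of an eigenfunction with eigenvalue $1+\varepsilon$ is within $C\sqrt\varepsilon$ of the Gaussian in the Wasserstein distance $W_1$.

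The closest work to ours is that of Fathi, Gentil and Serres \cite{FGS24}. Their main theorem is the bound $W_1(\mu\circ f^{-1},\mu_N^+)\leq C(N)\varepsilon$ on RCD$(N-1,N)$ spaces, and the constant in its original proof is of order $N^2$. They also obtained the rate $\varepsilon\log(1/\varepsilon)$ for $N=\infty$ and, under an integrability assumption on the gradient, for $N<-1$. More recently, Fathi and Violo \cite{FV26} proved stability in distribution for almost extremal functions of the Sobolev, log-Sobolev and Poincar\'e inequalities, including on CD spaces. They combine the P\'olya--Szeg\H{o} inequality with quadratic stability on the model, a route which bounds the square of the distance by the deficit.

Our main result removes the Riemannian assumption from the theorem of \cite{FGS24} and identifies its constant. On RCD spaces it also replaces $W_1$ by the total variation distance $\dTV$.

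\begin{thm}\label{thm-main}
Let $N>1$, and let $(M,d,\mu)$ be an essentially non-branching CD$(N-1,N)$ space with unit mass. Let $f$ be an eigenfunction with eigenvalue $N+\varepsilon$, $\varepsilon>0$, such that $\|\Gamma(f)\|_1=N/(N+1)$. Below, $C$ denotes a universal constant.
\begin{enumerate}
\item[(i)] We have
\[
W_1(\mu\circ f^{-1},\mu_N^+)\leq\Big(\frac{\log N}{\sqrt{2\pi}}+C\Big)\frac{\varepsilon}{N\sqrt{N+1}}.
\]
For every $N$, this becomes false if $C$ is replaced by $-C$, even among RCD spaces.
\item[(ii)] If the space is RCD$(N-1,N)$, then
\[
\dTV(\mu\circ f^{-1},\mu_N^+)\leq
\begin{cases}
C\,\varepsilon\,(\log N)/N&\text{if }N\geq3,\\
C(N)\,\varepsilon&\text{if }2<N<3,\\
C\,\varepsilon\log(2+1/\varepsilon)&\text{if }N=2,\\
C(N)\,\varepsilon^{N/2}&\text{if }1<N<2.
\end{cases}
\]
As $\varepsilon\to0$, each of these bounds is optimal up to the value of $C$ or $C(N)$.
\end{enumerate}
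\end{thm}

We shall in fact prove two-sided estimates that are uniform in the dimension and in the deficit (Theorems~\ref{thm-W} and~\ref{thm-TV}). On RCD$(1,\infty)$ spaces, the largest possible $W_1$ distance to the Gaussian is
\[
\frac{1}{\sqrt{2\pi}}\,\varepsilon\log\log\frac1\varepsilon+O(\varepsilon),
\]
and the largest total variation distance has the same order. So the logarithm of \cite{FGS24} can be reduced, but a linear bound is false. For $N<-1$ the logarithm of \cite{FGS24} turns out to be necessary, and the integrability assumption unnecessary. We do not identify the $O(\varepsilon)$ terms, and our total variation estimates are restricted to RCD spaces.

The $W_1$ estimate uses curvature only through the isoperimetric inequality. The idea of rearranging in this problem is due to \cite{FV26}. In place of the integrated P\'olya--Szeg\H{o} inequality we use a pointwise inequality for the rearranged eigenfunction, of the kind introduced by Talenti \cite{Tal76} and Chiti \cite{Chi82}; see \cite{GM21} for Dirichlet eigenfunctions on RCD spaces. The defect in this inequality is a nonnegative function whose integral is \emph{linear} in $\varepsilon$. It follows that the law of $f$ is always linearly close to a dilate of the model, and the logarithms all come from the dilation factor.

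For total variation we start, like \cite{FGS24}, from the Bochner inequality for $\Gamma(f)+f^2$ and from Stein's method for eigenfunctions, which goes back to E.~Meckes \cite{Mec09}. The Stein factors for bounded test functions blow up at the ends of the support. We compensate by solving a second Stein equation, as one does for Edgeworth expansions \cite{Bar86}, and we control the resulting quadratic error by a Hardy-type inequality.

Section~\ref{sec-2} describes the setting and the model spaces. The Wasserstein estimates are proved in Section~\ref{sec-3}, and the total variation estimates in Section~\ref{sec-4}.

\section{Preliminaries on the setting and the model spaces}\label{sec-2}

\subsection{Spaces and eigenfunctions}

To treat all dimensions together, we scale the metric so that the sharp spectral gap bound equals $1$. For $N\in(-\infty,-1)\cup(1,\infty]$, set $\kappa=1/N$ and $K=1-\kappa$.

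\begin{defn}
The class $\cC_N$ consists of the following spaces $(M,d,\mu)$, where $\mu$ is a probability measure with full support:
\begin{itemize}
\item for $1<N<\infty$, essentially non-branching CD$(K,N)$ spaces (these include RCD$(K,N)$ spaces);
\item for $N=\infty$, RCD$(1,\infty)$ spaces;
\item for $N<-1$, smooth weighted manifolds satisfying CD$(K,N)$ in the setting of \cite{Mil17}: complete, connected, oriented and geodesically convex, possibly with boundary.
\end{itemize}
\end{defn}

We write $\Gamma(f)$ for the square of the minimal weak upper gradient of $f\in W^{1,2}$, and $\operatorname{Ch}(f)=\frac12\int\Gamma(f)d\mu$; see \cite{AGS14}. A \emph{normalized eigenfunction} with eigenvalue $\lambda>0$ is an $f\in W^{1,2}$ such that $\int\Gamma(f)d\mu=1$ and $\lambda f$ belongs to the subdifferential of $\operatorname{Ch}$ at $f$. When the Laplacian $\cL$ is linear, the last condition means $-\cL f=\lambda f$. Differentiating $t\mapsto\operatorname{Ch}(f+t\phi(f))=\frac12\int(1+t\phi'(f))^2\Gamma(f)d\mu$ at $0$ gives
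\begin{equation}\label{eq-eig}
\int\phi'(f)\Gamma(f)\,d\mu=\lambda\int f\phi(f)\,d\mu\qquad\text{for every Lipschitz }\phi:\R\to\R.
\end{equation}
In particular $\int f\,d\mu=0$ and $\int f^2d\mu=1/\lambda$. Throughout, we write
\[
\lambda=1+\delta,\qquad\nu=\mu\circ f^{-1}.
\]

The symbols $C$, $c$, $O(\cdot)$ and $\asymp$ refer to positive constants that may change from line to line. In Sections~\ref{sec-2} and~\ref{sec-3} they are \emph{universal} when $N\in(1,\infty]$, and depend only on $N$ when $N<-1$.

\subsection{Model spaces in dimension one}

Let $\tau(x)=1+\kappa-\kappa x^2$. It is positive on $(-\ell,\ell)$, where $\ell=\sqrt{N+1}$ if $1<N<\infty$ and $\ell=\infty$ otherwise. Let $\nu_N$ be the probability measure on $(-\ell,\ell)$ with density $p$ proportional to $\tau^{N/2-1}$, or to $e^{-x^2/2}$ if $N=\infty$. It is a Beta, Gaussian or generalized Cauchy law. We denote by $\nu_N^\alpha$ its image under $x\mapsto\alpha x$.

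The model space is this interval, endowed with the metric $dx^2/\tau$ and the measure $\nu_N$. Its Laplacian is $\cL_NY=\tau Y''-xY'$. The function $q=\tau p$ satisfies $q'=-xp$ and $\int q=\int x^2p=1$. We also use
\begin{gather*}
\bar F(x)=\int_x^\ell p,\qquad Q(x)=\int_x^\ell q,\qquad S(x)=\int_0^x\frac1{\tau q},\qquad\Lambda(x)=\int_0^x\frac Q{\tau q},\\
m_N=\int|x|\,d\nu_N=2q(0).
\end{gather*}
Note that $S(x)\to\infty$ as $x\to\ell$. For $0<\delta\leq1/3$, define $r_\delta$ by $Q(r_\delta)=\delta$, and set $\Lambda_\delta=\Lambda(r_\delta)$. For $N\in(1,\infty]$, we also set
\[
\Theta_N(\delta)=\log\min\Big(N,\log\frac1\delta\Big)\geq0.
\]

\begin{lem}\label{lem-model}
We have $\tau\asymp q\asymp1$ on $[0,5/4]$, and for $0\leq x<\ell$,
\begin{equation}\label{eq-tails}
\frac{\bar F}{q}\leq\frac C{1+x},\qquad qS\leq\frac C{1+x},\qquad QS\leq C.
\end{equation}
Moreover,
\begin{equation}\label{eq-Lambda}
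m_N\Lambda_\delta=
\begin{cases}
\dfrac{\Theta_N(\delta)}{\sqrt{2\pi}}+O(1)&\text{if }N\in(1,\infty],\\[3mm]
\dfrac{|N|\,m_N}{(|N|-1)^2}\log\dfrac1\delta+O(1)&\text{if }N<-1.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
On $[0,5/4]$ we have $\tau\asymp1$, hence $q\asymp q(0)$ because $q'/q=-x/\tau$. For $x>0$ we have $x\bar F(x)\leq\int_x^\ell yp=q(x)$. Thus $\frac12\leq\int_0^1p+q(1)\leq Cq(0)$, while $q(0)=m_N/2\leq\frac12$. This proves the first assertion and the first bound in \eqref{eq-tails}.

A direct computation gives
\[
\Big(\frac1{xq}\Big)'=(1+\kappa)(1-x^{-2})S',\qquad\Big(\frac{\tau q}x\Big)'=-(1+\kappa)(1+x^{-2})q.
\]
Integrating the first identity from $5/4$ yields $S\leq C/(xq)$ for $x\geq5/4$, hence the second bound. Integrating the other one up to $\ell$ yields
\begin{equation}\label{eq-Q}
Q\leq\frac{\tau q}{(1+\kappa)x}\leq(1+x^{-2})Q.
\end{equation}
Since $\tau\leq x^2$ for $x\geq1$, the third bound follows. So does the estimate
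\[
\Lambda(x)=(1+\kappa)^{-1}\log\max(x,1)+O(1).
\]

If $N<-1$, then $Q(x)\asymp(1+x)^{N+1}$, and \eqref{eq-Lambda} follows. Let $N>1$ and $r=r_\delta$. If $r\leq1$, then $\delta\geq c$ and there is nothing to prove. Otherwise, \eqref{eq-Q} gives $(-\log Q)'\geq x$ on $[1,r]$, so that $r^2\leq\min(N+1,1+2\log(1/\delta))$. If $r^2\leq(N+1)/2$, then $\tau\geq1/2$ and $(-\log Q)'\leq8x$ on $[1,r]$, so that $\log(1/\delta)\leq C+4r^2$. Hence $r^2\asymp\min(N,\log(1/\delta))$. Finally, Stirling's formula gives
\[
m_N=\frac{2\sqrt{N+1}}{N\,B(1/2,N/2)}=\sqrt{2/\pi}+O(1/N).
\]
Since $\Theta_N(\delta)/N\leq1$, we obtain \eqref{eq-Lambda}.
\end{proof}

Muckenhoupt's criterion \cite{Muc72} states that $\int_0^\ell\psi^2q\leq4\sup(QS)\int_0^\ell\tau q\,\psi'^2$ for every locally absolutely continuous $\psi$ with $\psi(0)=0$. By \eqref{eq-tails} and symmetry,
\begin{equation}\label{eq-hardy}
\int_{-\ell}^\ell(\psi-\psi(0))^2q\leq C\int_{-\ell}^\ell\tau q\,\psi'^2.
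\end{equation}

\subsection{The isoperimetric inequality}

Let $F=1-\bar F$, and define $I$ by $I\circ F=\sqrt\tau\,p$ and $I(0)=I(1)=0$. This function is continuous and symmetric about $1/2$. On any space of $\cC_N$, every Borel set $E$ has outer Minkowski content at least $I(\mu(E))$. This is proved in \cite{CM17} for $1<N<\infty$, in \cite{AM16} for $N=\infty$, and in \cite{Mil17} for $N<-1$. By the coarea inequality, every locally Lipschitz function $g$ then satisfies $\int\operatorname{lip}g\,d\mu\geq\int_\R I(\mu(g>t))dt$.

Any $g\in W^{1,2}$ is an $L^2$ limit of Lipschitz functions whose slopes converge to $\sqrt{\Gamma(g)}$ in $L^2$ \cite{AGS14}. Fatou's lemma therefore gives
\begin{equation}\label{eq-iso}
\int\sqrt{\Gamma(g)}\,d\mu\geq\int_\R I(\mu(g>t))\,dt,\qquad g\in W^{1,2}.
\end{equation}

\section{Stability in Wasserstein distance}\label{sec-3}

Let $\omega_N(\delta)$ be the supremum of $W_1(\nu,\nu_N)$ over all spaces in $\cC_N$ and all normalized eigenfunctions with eigenvalue $1+\delta$.

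\begin{thm}[The optimal Wasserstein rate]\label{thm-W}
Let $0<\delta\leq1/3$. Then $\omega_N(\delta)\geq c\delta$, and
\begin{align*}
\omega_N(\delta)&=\frac\delta{\sqrt{2\pi}}\log\min\Big(N,\log\frac1\delta\Big)+O(\delta)&&\text{if }N\in(1,\infty],\\
\omega_N(\delta)&=\frac{|N|\,m_N}{(|N|-1)^2}\,\delta\log\frac1\delta+O(\delta)&&\text{if }N<-1.
\end{align*}
The lower bounds are achieved by first eigenfunctions of weighted intervals, which are RCD$(K,N)$ spaces when $N>1$.
\end{thm}

The proof is completed in Section~\ref{sec-34}. The upper bounds use only \eqref{eq-eig} and \eqref{eq-iso}, so they hold on any space that satisfies \eqref{eq-iso}.

\subsection{Estimates on the rearranged eigenfunction}

Let $f^*:(0,1)\to\R$ be the quantile function of $\nu$. Then $T=f^*\circ F$ is nondecreasing and pushes $\nu_N$ forward to $\nu$. Set
\[
G(x)=\int_x^\ell Tp=-\int_{-\ell}^xTp>0,\qquad H=\frac Gq.
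\]

\begin{lem}\label{lem-chiti}
The map $T$ is locally Lipschitz, and $T'\leq\lambda H$ almost everywhere.
\end{lem}

\begin{proof}
Let $U(s)=\int_s^1f^*$. Take $s_1<s_2$ in $(0,1)$ and set $t_i=f^*(s_i)$. Suppose that $t_1<t_2$, and let $\phi(t)=\max(t_1,\min(t,t_2))$. For $t\in(t_1,t_2)$ we have $\mu(f\leq t)\in[s_1,s_2]$ and $\int_{\{f>t\}}f\,d\mu=U(\mu(f\leq t))$. So \eqref{eq-eig} gives
\[
\int\Gamma(\phi(f))\,d\mu=\lambda\int_{t_1}^{t_2}\int_{\{f>t\}}f\,d\mu\,dt\leq\lambda(t_2-t_1)\max_{[s_1,s_2]}U.
\]
Now $\Gamma(\phi(f))$ vanishes outside $\{t_1<f<t_2\}$, a set of measure at most $s_2-s_1$. By \eqref{eq-iso} and the Cauchy--Schwarz inequality,
\[
(t_2-t_1)^2\min_{[s_1,s_2]}I^2\leq(s_2-s_1)\,\lambda(t_2-t_1)\max_{[s_1,s_2]}U.
\]
Hence $f^*$ is locally Lipschitz and $(f^*)'\leq\lambda U/I^2$. It remains to note that $U\circ F=G$ and $(I\circ F)^2=pq$.
\end{proof}

If $\phi,\psi\in L^2(\nu_N)$ are nondecreasing and locally Lipschitz, and $\psi$ is centered, then Tonelli's theorem gives $\int\phi\psi p=\int\phi'(x)\big(\int_x^\ell\psi p\big)dx$. Therefore
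\begin{equation}\label{eq-cov}
a:=\int xTp=\int G=\int qT',\qquad\frac1\lambda=\int T^2p=\int T'G.
\end{equation}
The defect $\sigma=\lambda G-qT'$ in Lemma~\ref{lem-chiti} thus satisfies
\begin{equation}\label{eq-defect}
\sigma\geq0,\qquad\int\sigma=\delta a.
\end{equation}
As $a>0$, we recover $\delta\geq0$. By the Cauchy--Schwarz inequality, $a\leq1$.

\begin{lem}\label{lem-J}
The function $J=\tau qH'=xG-qT$ satisfies
\[
\int|J'|\leq2\delta,\qquad|J(x)|\leq\delta,\qquad|J(x)-J(-x)|\leq\delta.
\]
Moreover $\int\tau qH'^2\leq\delta$ and $1-C\delta\leq a\leq1$.
\end{lem}

\begin{proof}
The two expressions for $J$ agree because $G'=-Tp$ and $q'=-xp$. Differentiating, we get
\[
J'=G-qT'=\sigma-\delta G.
\]
For $x$ close to $\ell$, both $xG(x)$ and $q(x)T(x)$ lie between $0$ and $\int_x^\ell yTp$. So $J$ tends to $0$ at $\ell$, and likewise at $-\ell$. Thus, for $x\geq0$, each of $J(x)$, $J(-x)$ and $J(x)-J(-x)$ is, up to sign, the integral of $\sigma-\delta G$ over some set. The functions $\sigma$ and $\delta G$ are nonnegative with integral $\delta a\leq\delta$, which proves the first three bounds.

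From $T=xH-\tau H'$ we obtain
\[
T^2p=H^2q+\tau qH'^2-(xH^2q)'.
\]
For $x>0$ we have $xH^2q=xG^2/q\leq(x\bar F/q)\int_x^\ell T^2p\leq\int_x^\ell T^2p$. So there is no boundary term at $\ell$, nor at $-\ell$. Writing $\mathcal E=\int\tau qH'^2$, we deduce from \eqref{eq-cov} and Lemma~\ref{lem-chiti} that
\[
\int H^2q+\mathcal E=\frac1\lambda=\int T'G\leq\lambda\int H^2q.
\]
Hence $\mathcal E\leq\delta\int H^2q\leq\delta$. Finally, $a$ is the mean of $H$ for the probability density $q$. By \eqref{eq-hardy}, $a^2\geq\int H^2q-C\mathcal E\geq1-C\delta$.
\end{proof}

\subsection{Approximation by a dilate of the model}

\begin{prop}\label{prop-dil}
Let $0<\delta\leq1/3$ and $\alpha=H(0)$. Then
\[
W_1(\nu,\nu_N^\alpha)\leq C\delta\qquad\text{and}\qquad|\alpha-1|\leq\delta\Lambda_\delta+C\delta.
\]
\end{prop}

\begin{proof}
Since $H'=J/(\tau q)$, Lemma~\ref{lem-J} gives, for $x\geq0$,
\begin{equation}\label{eq-H}
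|H(\pm x)-\alpha|\leq\delta S(x),\qquad|H(x)+H(-x)-2\alpha|\leq\delta S(x).
\end{equation}
We have $T(0)=-J(0)/q(0)$ and $T'-\alpha=(H-\alpha)-J'/q$. Therefore
\begin{align*}
W_1(\nu,\nu_N^\alpha)&\leq\int|T-\alpha x|\,p\leq|T(0)|+\int|T'(x)-\alpha|\,\bar F(|x|)\,dx\\
&\leq\frac\delta{q(0)}+2\delta\int_0^\ell S\bar F+2\delta\sup_{[0,\ell)}\frac{\bar F}q.
\end{align*}
This is at most $C\delta$, because \eqref{eq-tails} implies $S\bar F\leq C(1+x)^{-2}$.

Next we split $a-\alpha=\int(H-\alpha)q$ at $|x|=r_\delta$. By \eqref{eq-H}, the inner part has absolute value at most
\[
\delta\int_0^{r_\delta}Sq=\delta\big(\Lambda_\delta-Q(r_\delta)S(r_\delta)\big)\leq\delta\Lambda_\delta.
\]
By the Cauchy--Schwarz inequality, \eqref{eq-hardy} and Lemma~\ref{lem-J}, the outer part has absolute value at most $(2Q(r_\delta))^{1/2}(C\delta)^{1/2}\leq C\delta$. We conclude using $|a-1|\leq C\delta$.
\end{proof}

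\subsection{Truncated model spaces}\label{sec-33}

For $0<R<\ell$, let $M_R=[-R,R]$, with the metric $dx^2/\tau$ and the measure $p\,dx/Z$, where $Z=\nu_N([-R,R])\leq1$. As a convex subset of the model, it belongs to $\cC_N$, and it is RCD$(K,N)$ if $N>1$.

\begin{prop}\label{prop-trunc}
For every $0<\delta\leq1/3$, some $M_R$ has spectral gap $1+\delta$, and its normalized first eigenfunction satisfies $W_1(\nu,\nu_N)\geq m_N\delta\Lambda_\delta-C\delta$.
\end{prop}

\begin{proof}
Consider the first Dirichlet eigenvalue of $k\mapsto-(\tau qk')'/q$ on $[-R,R]$. It is continuous in $R$ and tends to $\infty$ as $R\to0$. It tends to $0$ as $R\to\ell$, as the test function $1-S(|x|)/S(R)$ shows. Choose $R$ so that it equals $\delta$. Let $k$ be the corresponding even positive eigenfunction with $k(0)=1$, extended by zero outside $[-R,R]$. On $[0,R]$,
\begin{equation}\label{eq-k}
-k'=\frac{\delta\eta}{\tau q},\qquad\text{where }\eta(x)=\int_0^xkq\leq\frac12.
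\end{equation}
The primitive $f_0(x)=\int_0^xk$ satisfies $(\cL_Nf_0+\lambda f_0)'=0$. Being odd, it solves $-\cL_Nf_0=\lambda f_0$. It is increasing and satisfies the Neumann condition, so it is a first eigenfunction of $M_R$. Its normalized version is $f=nf_0$ with $n=(Z/\int k^2q)^{1/2}$. Since $(qk)'=-\lambda f_0p$,
\begin{equation}\label{eq-L1}
\int|f|\,d\mu=\frac{2nq(0)}{\lambda Z}\geq\frac{m_N}\lambda\Big(\int k^2q\Big)^{-1/2}.
\end{equation}

Let $D=\int_{-\ell}^\ell(1-k)q$. By \eqref{eq-hardy}, $\int(1-k)^2q\leq C\int\tau qk'^2=C\delta\int k^2q\leq C\delta$. Hence
\begin{equation}\label{eq-D}
D\leq C\sqrt\delta,\qquad1-2D\leq\int k^2q\leq1-2D+C\delta.
\end{equation}
Integrating \eqref{eq-k} over $[0,R]$ gives $S(R)\geq2/\delta$. So $Q(R)\leq C\delta$ by \eqref{eq-tails}, and then $\Lambda(R)\geq\Lambda_\delta-C$ by \eqref{eq-Lambda}. Now $\eta\geq\frac{1-D}2-Q$, and $\int_0^\ell Q^2/(\tau q)=2\int_0^\ell QSq\leq C$. Consequently
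\[
D=2\int_0^R(-k')Q=2\delta\int_0^R\frac{\eta Q}{\tau q}\geq\delta(1-D)\Lambda(R)-C\delta\geq\delta\Lambda_\delta-C\delta,
\]
where we used $\sqrt\delta\,\Lambda_\delta\leq C$. With \eqref{eq-L1}, \eqref{eq-D} and the inequality $y^{-1/2}\geq1+(1-y)/2$, we get $\int|f|d\mu\geq m_N(1+\delta\Lambda_\delta)-C\delta$. To finish, note that $W_1(\nu,\nu_N)\geq\int|f|d\mu-m_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-W} and of Theorem~\ref{thm-main}(i)}\label{sec-34}

We have $W_1(\nu_N^\alpha,\nu_N)=m_N|\alpha-1|$. Propositions~\ref{prop-dil} and~\ref{prop-trunc} therefore give $\omega_N(\delta)=m_N\delta\Lambda_\delta+O(\delta)$, and we apply \eqref{eq-Lambda}. If the distances of the model are multiplied by $\lambda^{-1/2}$, the space remains in $\cC_N$. Its normalized first eigenfunction is then $x/\sqrt\lambda$, with eigenvalue $\lambda$. This \emph{rescaled model} shows that $\omega_N(\delta)\geq m_N(1-\lambda^{-1/2})\geq c\delta$, and Theorem~\ref{thm-W} is proved.

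In the setting of Theorem~\ref{thm-main}, multiply the distance by $\sqrt N$ and $f$ by $\sqrt{N+1}$. This gives a space of $\cC_N$ and a normalized eigenfunction with $\delta=\varepsilon/N$, and it turns $\mu_N^+$ into $\nu_N$. The upper bound follows from $\Theta_N(\delta)\leq\log N$ when $\delta\leq1/3$, and from $W_1(\nu,\nu_N)\leq2$ otherwise. Optimality follows by taking $\delta\leq\min(e^{-N},1/3)$.\qed

\section{Stability in total variation for RCD spaces}\label{sec-4}

In this section $N\in(1,\infty]$ and the space is RCD$(K,N)$. Constants are universal when $N\geq3$, and may depend on $N$ when $N<3$. Let $\omega_N^{\mathrm{TV}}(\delta)$ be the supremum of $\dTV(\nu,\nu_N)$ over these spaces and their normalized eigenfunctions with eigenvalue $1+\delta$. Recall that $2\dTV(\nu,\nu_N)$ is the supremum of $\int\phi\,d(\nu-\nu_N)$ over continuous functions with $|\phi|\leq1$.

\begin{thm}[The optimal total variation rate]\label{thm-TV}
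For $0<\delta\leq1/3$,
\[
\omega_N^{\mathrm{TV}}(\delta)\asymp
\begin{cases}
\delta\,(1+\Theta_N(\delta))&\text{if }2<N\leq\infty,\\
\delta\log(1/\delta)&\text{if }N=2,\\
\delta^{N/2}&\text{if }1<N<2.
\end{cases}
\]
\end{thm}

The proof is completed in Section~\ref{sec-43}. We assume from now on that $0<\delta\leq1/3$. We shall use the following standard facts about the heat semigroup $P_t$.
\begin{itemize}
\item[(a)] The gradient bound $\sqrt{\Gamma(P_tg)}\leq e^{-Kt}P_t\sqrt{\Gamma(g)}$ holds \cite{Sav14}. We also have $\|P_tg\|_2\leq e^{-t}\|g\|_2$ for centered $g$. The log-Sobolev inequality yields hypercontractivity: $\|P_tg\|_{p_2}\leq\|g\|_{p_1}$ when $1<p_1\leq p_2$ and $p_2-1\leq e^{2Kt}(p_1-1)$ \cite{BGL14}.
\item[(b)] The heat kernel at time $t$ is at least $\exp\big(-Kd(x,y)^2/(2(e^{Kt}-1))\big)$ \cite[Cor.~4.7]{AGS15}.
\item[(c)] If $N<\infty$, the diameter is at most $\pi\sqrt N$, the eigenfunction $f$ is Lipschitz \cite{JLZ16}, and $\Gamma(f)\in W^{1,2}\cap L^\infty$ \cite{Sav14}. The weak Bochner inequality \cite{EKS15} then extends, by semigroup mollification, to all nonnegative $\phi\in W^{1,2}\cap L^\infty$:
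\[
-\frac12\int\Gamma(\phi,\Gamma(f))\,d\mu\geq\int\phi\,\big((K-\lambda)\Gamma(f)+\kappa\lambda^2f^2\big)\,d\mu.
\]
\end{itemize}

\subsection{Estimates on the eigenfunction}

Let $h=\Gamma(f)/\lambda+\kappa f^2$. Its mean is $\bar h=(1+\kappa)/\lambda$. The first lemma is a form of the Bochner estimate of \cite{FGS24}.

\begin{lem}\label{lem-boch}
We have $h\leq e^{2K\delta t}P_th$ for all $t\geq0$. If $N<\infty$, then
\begin{equation}\label{eq-boch}
\Big|\int\Gamma(\phi,h)\,d\mu\Big|\leq4\delta\|\phi\|_\infty,\qquad\phi\in W^{1,2}\cap L^\infty.
\end{equation}
\end{lem}

\begin{proof}
For $N=\infty$, apply the gradient bound to $P_tf=e^{-\lambda t}f$. For $N<\infty$, combine (c) with $\frac12\cL(f^2)=\Gamma(f)-\lambda f^2$ to get, for $\phi\geq0$,
\[
\int\Gamma(\phi,h)\,d\mu\leq\frac{2K\delta}\lambda\int\phi\,\Gamma(f)\,d\mu\leq2K\delta\int\phi h\,d\mu.
\]
Taking $\phi=P_t\psi$ with $\psi\geq0$ bounded shows that $e^{2K\delta t}\int\psi P_th\,d\mu$ is nondecreasing in $t$. Applying the first inequality to $\|\phi\|_\infty\pm\phi$ gives \eqref{eq-boch}.
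\end{proof}

\begin{lem}\label{lem-h}
If $N\in[3,\infty]$, then $\|h-\bar h\|_1\leq C\delta(1+\log\log(1/\delta))$. If $N<\infty$ and $\delta\log(2N)\leq c$, then $\|h\|_\infty\leq\bar h+C\delta\log(2N)$.
\end{lem}

\begin{proof}
Let $N\geq3$, so that $K\geq2/3$, and let $h_0=h-\bar h$. Both $g=|f|$ and $g=\sqrt{\Gamma(f)}$ satisfy $g\leq e^\lambda P_1g$. Hypercontractivity from $L^2$ to $L^4$ thus gives $\|h_0\|_2\leq C$. By Lemma~\ref{lem-boch},
\[
\|h_0-P_th_0\|_1=2\|(h-P_th)_+\|_1\leq2(1-e^{-2K\delta t})\bar h\leq4\delta t.
\]
We may assume that $\|h_0\|_1\geq\delta$. Let $s=1/\log(1/\delta)<1$, and define $t$ by $e^{-2Kt}=s$. By hypercontractivity and interpolation between $L^1$ and $L^2$,
\[
\|P_th_0\|_2\leq\|h_0\|_{1+s}\leq\|h_0\|_1(C/\delta)^{2s}\leq C\|h_0\|_1.
\]
Hence $\|P_{t+t_0}h_0\|_2\leq\frac12\|h_0\|_1$ for a universal $t_0$. It follows that $\|h_0\|_1\leq8\delta(t+t_0)$, which is the first claim.

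For the second one, take $t=(\log N)/K$. By (b) and the diameter bound, the heat kernel at time $t$ is at least $e^{-\pi^2/2}$. Applying this to $\|h\|_\infty-h\geq0$, we find
\[
N^{-2\delta}h\leq P_th\leq\|h\|_\infty-e^{-\pi^2/2}(\|h\|_\infty-\bar h).
\]
Thus $\|h\|_\infty-\bar h\leq2e^{\pi^2/2}\delta(\log N)\|h\|_\infty$, and the claim follows.
\end{proof}

For the rest of this subsection, suppose that $N<\infty$ and that $\delta_1:=\delta\log(2N)\leq c$. We rescale $f$ so that it takes values inside the support of the model. Set
\begin{gather*}
A^2=\frac{\|h\|_\infty+\delta}{1+\kappa},\qquad\tf=\frac fA,\qquad\theta=\tau(\tf),\\
u=\theta-\frac{\Gamma(\tf)}\lambda=\frac{\|h\|_\infty+\delta-h}{A^2},\qquad v=\frac u\theta.
\end{gather*}
By Lemma~\ref{lem-h},
\begin{equation}\label{eq-u}
|A-1|\leq C\delta_1,\qquad c\delta\leq u\leq\theta,\qquad\int u\,d\mu\leq C\delta_1.
\end{equation}
In particular $\tf$ takes values in a compact subinterval of $(-\ell,\ell)$, and $v\in W^{1,2}$ takes values in a compact subinterval of $(0,1]$. For $Y\in C^2(-\ell,\ell)$, the diffusion property reads $\cL(Y(\tf))=\lambda\big((\cL_NY)(\tf)-uY''(\tf)\big)$. So \eqref{eq-boch} implies
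\begin{equation}\label{eq-key}
\Big|\int u\,(\cL_NY)(\tf)\,d\mu-\int u^2\,Y''(\tf)\,d\mu\Big|\leq C\delta\,\|Y(\tf)\|_\infty.
\end{equation}
Set $b=1-2\kappa$, so that $p'=-bxp/\tau$. By differentiation one checks that
\begin{equation}\label{eq-comm}
\tau Y'-bxY=g+\text{const}\quad\Longrightarrow\quad\cL_NY=g'+bY.
\end{equation}
Finally, let $\rho=\delta_1$ if $N>2$, $\rho=\delta\log(1/\delta)$ if $N=2$, and $\rho=\delta^{N/2}$ if $N<2$.

\begin{lem}\label{lem-v}
We have $\int v^2(1+\tf^2)\,d\mu\leq C\rho$.
\end{lem}

\begin{proof}
If $N\leq2$, then $\tf$ is bounded and it suffices to estimate $\int v^2d\mu$. For $N=2$, take $Y=\log\tau$ in \eqref{eq-key}. Then $\cL_NY=-1$, $-Y''\geq\tau^{-2}$ and $|Y(\tf)|\leq C\log(1/\delta)$, which gives the claim. For $N<2$, take $Y=\tau^\gamma$ with $\gamma=1-N/2$. This function is bounded, $\cL_NY=bY$ by \eqref{eq-comm}, and $-Y''\geq c\tau^{\gamma-2}$. Hence $\int v^2\theta^\gamma d\mu\leq C\delta$, and we conclude using $\theta\geq c\delta$.

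Now let $N>2$. Put $\beta=\frac14\min(1,N-2)$, so that $(1+\beta)^{-1}-2\kappa\geq c$. Let $w=v^{(1+\beta)/2}$ and
\[
\Xi=\frac12\int\Gamma(w^2,\tf^2)\,d\mu=\int w^2\big(\lambda\tf^2-\Gamma(\tf)\big)\,d\mu.
\]
Since $u=\theta v$ and $\theta=1+\kappa-\kappa\tf^2$, the estimate \eqref{eq-boch} with $\phi=v^\beta$ gives
\begin{equation}\label{eq-cacc}
\frac\beta{1+\beta}\Big(\frac4{1+\beta}\int\theta\,\Gamma(w)\,d\mu-2\kappa\,\Xi\Big)=\int\Gamma(v^\beta,u)\,d\mu\leq C\delta.
\end{equation}
We have $\Gamma(\tf)\leq\lambda\theta$ and $w^2\theta\leq u$. Therefore
\begin{equation}\label{eq-wf}
\lambda\int w^2\tf^2d\mu\leq\Xi+\lambda\int u\,d\mu,
\end{equation}
and, by Young's inequality,
\[
\Xi=2\int w\tf\,\Gamma(w,\tf)\,d\mu\leq2\int\theta\,\Gamma(w)\,d\mu+\frac\lambda2\int w^2\tf^2d\mu.
\]
These two bounds give the Hardy-type inequality $\Xi\leq4\int\theta\,\Gamma(w)d\mu+\lambda\int u\,d\mu$. Inserting it in \eqref{eq-cacc} and using \eqref{eq-u}, we get $\Xi\leq C\delta_1$. Then $\int w^2\tf^2d\mu\leq C\delta_1$ by \eqref{eq-wf}. We conclude using $v^2\leq w^2$, $1\leq\theta+\tf^2$ and $w^2\theta\leq u$.
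\end{proof}

\subsection{Stein's method for bounded test functions}

Let $\phi$ be continuous, bounded and $\nu_N$-centered. The function
\[
g(x)=\frac1{q(x)}\int_{-\ell}^x\phi p=-\frac1{q(x)}\int_x^\ell\phi p
\]
is $C^1$ on $(-\ell,\ell)$ and solves the Stein equation $\tau g'-xg=\phi$. By \eqref{eq-tails},
\begin{equation}\label{eq-stein}
(1+|x|)|g|+|\tau g'|\leq C\|\phi\|_\infty.
\end{equation}
We use it in two regimes, according to whether the ends of the support carry negligible mass.

\begin{prop}\label{prop-bulk}
There is a universal $c_0\in(0,1)$ such that, for $N\in[3,\infty]$,
\[
\dTV(\nu,\nu_N)\leq C\big(\delta(1+\log\log(1/\delta))+e^{-c_0N}\big).
\]
\end{prop}

\begin{proof}
Let $x_0=\sqrt{(N+1)/2}$ and $\zeta(x)=\min(1,(x_0-|x|)_+)$, with $\zeta=1$ if $N=\infty$. Given a continuous $\psi$ with $|\psi|\leq1$, choose $\psi_0\in[-1,1]$ so that $\phi=(\psi-\psi_0)\zeta$ is $\nu_N$-centered. The corresponding $g$ is supported in $[-x_0,x_0]$, where $\tau\geq1/2$. So $g$ extends to a $C^1$ function on $\R$ with $|g'|\leq C$. By \eqref{eq-eig},
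\[
\int\phi\,d\nu=\int\Big(\tau(f)-\frac{\Gamma(f)}\lambda\Big)g'(f)\,d\mu\leq C\|1+\kappa-h\|_1\leq C(\|h-\bar h\|_1+\delta).
\]
The difference $\int\psi\,d(\nu-\nu_N)-\int\phi\,d\nu$ equals
\[
\int(\psi-\psi_0)(1-\zeta)\,d(\nu-\nu_N)\leq2W_1(\nu,\nu_N)+8\bar F(x_0-1).
\]
Since $\tau\leq2$, we have $\bar F(x)\leq Cq(x)\leq Ce^{-x^2/4}$ for $x\geq0$. The result follows from Lemma~\ref{lem-h} and Theorem~\ref{thm-W}.
\end{proof}

\begin{prop}\label{prop-edge}
If $N<\infty$, then $\dTV(\nu,\nu_N)\leq C\rho$.
\end{prop}

\begin{proof}
We may assume that $\delta_1\leq c$, since the bound is trivial otherwise. Let $\tilde\nu=\mu\circ\tf^{-1}$. Take a continuous centered $\phi$ with $|\phi|\leq2$, and let $g$ be as above. By \eqref{eq-eig}, $\int\phi\,d\tilde\nu=\int u\,g'(\tf)\,d\mu$.

We now solve the second Stein equation $\tau Y'-bxY=g-g_0$, which can be written $(pY)'=(g-g_0)p/\tau$. The constant $g_0$ is chosen according to the dimension.
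\begin{itemize}
\item If $N>2$, then $p/\tau$ is integrable. Let $g_0$ be the mean of $g$ for this weight, and let $Y=-p^{-1}\int_x^\ell(g-g_0)p/\tau$. For $x>0$ we have $\int_x^\ell p/\tau\leq p(x)/(bx)$. Together with $\tau\asymp p\asymp1$ on $[-1,1]$ and symmetry, this gives $|Y|\leq C/(1+|x|)$.
\item If $N\leq2$, let $g_0=0$ and $Y=p^{-1}\int_0^xgp/\tau$. For $N<2$ this function is bounded, since $\int_0^{|x|}\tau^{N/2-2}\leq C\tau(x)^{N/2-1}$. For $N=2$ we have $b=0$, and $|Y(\tf)|\leq C\log(1/\delta)$ because $\theta\geq c\delta$.
\end{itemize}
In all cases $|bY|+|\tau Y'|\leq C$ and $\delta\|Y(\tf)\|_\infty\leq C\rho$. By \eqref{eq-comm} and \eqref{eq-stein},
\[
|\tau^2Y''|=|\tau g'+b\tau Y+x\tau Y'|\leq C(1+|x|).
\]
Writing $g'=\cL_NY-bY$ and applying \eqref{eq-key}, we obtain
\[
\Big|\int\phi\,d\tilde\nu\Big|\leq C\delta\|Y(\tf)\|_\infty+C\int v^2(1+|\tf|)\,d\mu+C\int u\,d\mu\leq C\rho,
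\]
by Lemma~\ref{lem-v} and \eqref{eq-u}. Hence $\dTV(\nu,\nu_N^A)=\dTV(\tilde\nu,\nu_N)\leq C\rho$.

It remains to compare $\nu_N^A$ with $\nu_N$. Replacing $A$ by $1/A$ does not change their distance, so let $1\leq A\leq2$. If $N\geq2$, then $p$ is nonincreasing in $|x|$. So $\nu_N^A\geq\nu_N/A$, and the distance is at most $1-1/A$. If $N<2$, then $p$ is increasing in $|x|$. So $\nu_N^A\leq\nu_N$ on $(-\ell,\ell)$, and
\begin{equation}\label{eq-dilTV}
\dTV(\nu_N^A,\nu_N)=2\bar F(\ell/A)\asymp(A-1)^{N/2}.
\end{equation}
In both cases \eqref{eq-u} bounds the distance by $C\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-TV} and of Theorem~\ref{thm-main}(ii)}\label{sec-43}

\emph{Upper bounds.} If $N\geq3$ and $\delta\geq e^{-c_0N}$, then $\Theta_N(\delta)=\log\log(1/\delta)$ and we use Proposition~\ref{prop-bulk}. If $N\geq3$ and $\delta<e^{-c_0N}$, then $\Theta_N(\delta)\geq\log N-C$ and we use Proposition~\ref{prop-edge}. That proposition also covers $N<3$.

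\emph{Lower bounds.} Let $\psi(x)=\min(|x|,1)$. The difference $\psi(\alpha x)-\psi(x)$ has constant sign, and its absolute value is at least $|x|\min(|\alpha-1|,1)$ for $|x|\leq1/2$. Therefore
\[
\Big|\int\psi\,d(\nu_N^\alpha-\nu_N)\Big|\geq c\min(|\alpha-1|,1).
\]
The rescaled model thus gives $\omega_N^{\mathrm{TV}}(\delta)\geq c\delta$. By \eqref{eq-dilTV}, it also gives $\omega_N^{\mathrm{TV}}(\delta)\geq c\delta^{N/2}$ when $N<2$.

For the truncated model, Propositions~\ref{prop-dil} and~\ref{prop-trunc} yield $|\alpha-1|\geq\delta\Lambda_\delta-C\delta$ and $W_1(\nu,\nu_N^\alpha)\leq C\delta$. Since $\psi$ is both bounded and Lipschitz, $\dTV(\nu,\nu_N)\geq c\delta\Theta_N(\delta)-C\delta$. Together with the bound $c\delta$, this settles the case $N>2$.

Finally, let $N=2$, so that $p$ is a constant $p_0$ on $(-\ell,\ell)$. We may assume that $\delta$ is small, and we keep the notation of Section~\ref{sec-33}. The density of $\nu$ at $f(x)$ is $p_0/(Znk(x))$, and that of $\nu_N$ is at most $p_0$. By a change of variables,
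\[
\dTV(\nu,\nu_N)\geq p_0\int_{-R}^R(1-nk)\,dx.
\]
Here $D\leq\delta\Lambda(R)\leq C\delta$, so $n\leq1+C\delta$ by \eqref{eq-D}. Also $S(x)\asymp(\ell-x)^{-1}$ on $[1,\ell)$, so $S(R)\geq2/\delta$ implies $\ell-R\leq C\delta$. By \eqref{eq-k}, $k\geq1/2$ on $[0,1]$, hence $\eta\geq c$ on $[1,R]$. Thus $1-k(x)\geq c\delta(S(x)-S(1))$ on $[1,R]$. Integrating gives $\dTV(\nu,\nu_N)\geq c\delta\log(1/\delta)-C\delta$, which completes the proof of Theorem~\ref{thm-TV}.

Theorem~\ref{thm-main}(ii) follows by the change of scale of Section~\ref{sec-34}, which preserves $\dTV$ and gives $\delta=\varepsilon/N$. For $\delta>1/3$ its bounds are trivial.\qed

\end{document}
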